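\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={black},citecolor={black},urlcolor={black}}

\DeclareMathOperator{\tr}{tr}
\renewcommand{\o}{\overline}
\renewcommand{\u}{\underline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\rd}{\mathrm d}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge\bf\boldmath Manifest $O(D,D)$ symmetry\\[6pt] at every order in $\alpha'$}

\vspace{40pt}
{\bf Abstract}
\end{center}
\noindent
We prove that the tree-level effective action for the metric, $B$-field and dilaton of the bosonic, heterotic and type II strings can be written as a background independent Double Field Theory (DFT) to all orders in $\alpha'$. The generalized metric suffices for type II, while the other two cases use the generalized vielbein. Such a formulation was previously available for the corrections generated by the Riemann squared term and, through a recent computer construction, for the $\zeta(3)$ term at order $\alpha'^3$. The result follows from a general criterion: a covariant action, defined in any dimension, can be brought to DFT form by a local field redefinition if and only if its tree amplitudes are invariant under T-duality on a single circle. Given its terms of order $\alpha'$, the DFT is unique up to $O(D,D)$ covariant redefinitions. We allow the generalized diffeomorphisms to be corrected, which avoids the known obstruction in the flux formulation.

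\tableofcontents

\section{Introduction}
The massless sector of tree-level string theory on a $d$-torus has a continuous $O(d,d)$ symmetry, which survives all $\alpha'$-corrections \cite{MV,Sen}. In Double Field Theory (DFT) \cite{Siegel,HZ,HHZ} one tries to exhibit this symmetry in the uncompactified, $D$-dimensional, action. The metric and $B$-field are assembled into a generalized metric or vielbein on which $O(D,D)$ acts linearly, and a section condition removes the dependence on half of the $2D$ coordinates. This is well understood for the two-derivative action. How much of the $\alpha'$ expansion can be written in this way has been less clear.

The first correction to the bosonic and heterotic strings was put in DFT form by Marqu\'es and N\'u\~nez \cite{MN}, using the generalized vielbein and corrected double Lorentz transformations. Hohm showed that the generalized metric alone cannot describe it \cite{Hohm16}. This correction generates an infinite two-parameter tower \cite{BLM,BM,GHS}, which has been matched to string theory at order $\alpha'^2$ \cite{HWZ} and at order $\alpha'^3$ \cite{HS}, except for the terms proportional to $\zeta(3)$. For those terms Hronek and Wulff \cite{HW} found an obstruction in the flux formulation at fifth order in fields, and concluded that DFT cannot describe the whole $\alpha'$ expansion. A further no-go argument was given in \cite{HKW}. Very recently Hohm, Marqu\'es and Pereyra-Grau \cite{HMP} showed that the $\zeta(3)\alpha'^3$ terms do have a generalized metric formulation, provided that the generalized diffeomorphisms are corrected.\footnote{Related unpublished results of Y.~Sakatani are mentioned in \cite{HS}.} Their action was found by computer and contains about $5.7\times10^5$ terms.

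This leaves open what happens at $\zeta(5)\alpha'^5$, at $\zeta(3)^2\alpha'^6$, for the products of $\zeta(3)$ with the first order correction, and so on. Closed string field theory gives, in principle, a doubled perturbation theory around flat space to any order \cite{HZ,HZ14}. However, \cite{Hohm16} shows that the step from there to a background independent theory can fail, and a direct calculation can only settle one order at a time.

Here we will show that no obstruction appears at any order. For the type II string there is a local field redefinition which brings the NS-NS effective action to the form
\begin{equation}
S=\int dX\,e^{-2d}\Big(\mathcal R(\cH,d)+\sum_{m\geq3}\alpha'^m\mathcal L_m\Big)\,,
\label{eq:result}
\end{equation}
where $\mathcal R$ is the generalized Ricci scalar and each $\mathcal L_m$ is an $O(D,D)$ invariant polynomial in the generalized metric $\cH$ and the derivatives of $\cH$ and of the generalized dilaton $d$. The gauge transformations are $O(D,D)$ covariant polynomials of the same kind. For the bosonic and heterotic strings the same holds with the generalized vielbein in place of $\cH$, and with the sum starting at $m=1$. In fact we determine all covariant actions that have such a form. They are the ones whose tree amplitudes never contract a left-moving polarization with a right-moving one, and this is equivalent to T-duality on one circle. The precise statement is in section \ref{sec:statement}.

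The idea is to start from the ordinary covariant action and to remove the left-right contractions from it, order by order in $\alpha'$ and in fields. We show that a vertex containing such contractions can be removed whenever they drop out on shell. To make the resulting redefinition background independent we solve the problem for all constant backgrounds at once, treating a variation of the background as an extra ghost. The only extra obstruction which this can produce has a fixed dimension, and occurs at order $\alpha'$. It is absent when one uses the vielbein.

Several ingredients are borrowed. The link between duality and the factorization of left and right indices is discussed in \cite{Hohm11,CR}. The cancellation of left-right contractions was used to fix $\alpha'$-corrections in \cite{Wulff}, and T-duality on a circle in \cite{Garousi}. We use the Batalin-Vilkovisky (BV) approach to deformations of gauge theories \cite{BH,BBH}. Our treatment of the background is in the spirit of \cite{CWZ,SZ}.

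The paper is organized as follows. Section \ref{sec:setup} introduces the formalism and states the result. In section \ref{sec:leading} we analyze vertices at the leading order in fields and in section \ref{sec:background} the dependence on the background. These are combined in section \ref{sec:higher}, which deals with all orders from $\alpha'^2$ on. Section \ref{sec:first} treats the order $\alpha'$, and we then conclude. A technical point about the $B$-field is left to an appendix.

\section{\boldmath Ingredients of the \texorpdfstring{$O(D,D)$}{O(D,D)} formulation}\label{sec:setup}
We always solve the section condition by $\partial_M=(0,\partial_m)$. Every expression is then $D$-dimensional, and the question is whether it can be written with $O(D,D)$ indices. In the conventions of \cite{HW} the generalized vielbein and dilaton are
\begin{equation}
E_A{}^M=\frac{1}{\sqrt2}
\begin{pmatrix}
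e^{(+)a}{}_m-e^{(+)an}B_{nm} & e^{(+)am}\\
-e^{(-)}_{am}-e^{(-)}_a{}^nB_{nm} & e^{(-)}_a{}^m
\end{pmatrix},\qquad e^{-2d}=\sqrt{-G}\,e^{-2\Phi}\,,
\end{equation}
where $e^{(\pm)}$ are two vielbeins for the metric $G$. Constant projectors $P_\pm$ split the flat index as $A=(\o a,\u a)$, and $\cH^{MN}=E_A{}^M(P_+-P_-)^{AB}E_B{}^N$. We treat two versions of the theory in parallel. In the \emph{metric version} the fields are $(\cH,d)$. In the \emph{frame version} they are $(E,d)$ and there is a local double Lorentz symmetry.

All our expressions will be \emph{universal}. By this we mean that they are sums of index contractions without Levi-Civita tensors, and that we never use identities which hold only in particular dimensions. The dimension $D$, which can appear as a trace $\delta^a_a$, is treated as a variable on which coefficients depend polynomially. An identity between universal expressions holds if and only if it holds for all large $D$. One sets $D=10$ or $D=26$ at the end.

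\subsection{Actions}
Our starting point is a covariant action
\begin{equation}
S_{\rm cov}=\int d^Dx\,e^{-2d}\Big(R+4(\partial\Phi)^2-\tfrac1{12}H^2+\sum_{m\geq1}\alpha'^mL_m\Big)\,,\qquad H=\rd B+\kappa\alpha'\Omega\,.
\label{eq:Scov}
\end{equation}
Here $L_m$ is a universal polynomial, with $2m+2$ derivatives, in the Riemann tensor, $H$, $\nabla\Phi$ and their covariant derivatives. $\Omega$ is the Chern-Simons form of the Christoffel connection, and the constant $\kappa$ is non-zero for the heterotic string.

Since the gauge transformations will change along with the action, it is best to encode both in a BV action. We introduce a ghost $\xi^M$ for generalized diffeomorphisms, a ghost $\chi$ for the trivial parameters $\xi^M=\partial^M\chi$ and, in the frame version, a double Lorentz ghost $\lambda_{AB}$. Each field and ghost has an antifield, marked by a star. A derivative has dimension one, and we assign
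\begin{equation}
\begin{array}{l|cccc|cccc}
 & E,d & \lambda & \xi & \chi & E^*,d^* & \lambda^* & \xi^* & \chi^*\\ \hline
\text{ghost number} & 0&1&1&2&-1&-2&-2&-3\\
\text{dimension} & 0&0&-1&-2&2&2&3&4
\end{array}
\label{eq:table}
\end{equation}
A functional of dimension $2m+2$ is said to be of order $m$. A BV action is a series
\begin{equation}
S=S_0+\alpha'S_1+\alpha'^2S_2+\ldots\,,\qquad (S,S)=0\,,
\label{eq:master}
\end{equation}
with $S_m$ of order $m$ and ghost number zero, where $(\,,)$ is the antibracket. We always take $S_0$ to be the two-derivative action together with the antifield terms which encode the generalized Lie derivative, the Lorentz transformations and their algebra \cite{RW,HZ17}. Besides its quadratic part, given below, we need to know only that $S_0$ is manifestly $O(D,D)$ invariant and that $\chi$ appears in it only through its derivatives. Adding the same antifield terms to (\ref{eq:Scov}) gives a solution of (\ref{eq:master}). For $\kappa\neq0$ one also adds the usual Green-Schwarz terms, recalled in appendix \ref{app}.

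A local functional $Y$ of order $m$ and ghost number $-1$ generates a canonical transformation
\begin{equation}
S\to e^{\alpha'^m(\,\cdot\,,Y)}S=S+\alpha'^m\,sY+\mathcal O(\alpha'^{m+1})\,,\qquad s=(S_0,\,\cdot\,)\,.
\label{eq:canonical}
\end{equation}
It preserves (\ref{eq:master}) and acts on the classical action as a local field redefinition.

The BV action of (\ref{eq:Scov}) has two rigid properties that we will preserve. First, it is invariant under the group $\cG$ of constant $GL(D)$ transformations and constant shifts of $B$, together with constant double Lorentz transformations in the frame version. The first two act as the subgroup of $O(D,D)$ which preserves our solution of the section condition, with $d$ a scalar. Second, it has \emph{weight one}. This means that it is multiplied by $e^{-2c}$ under a constant shift $d\to d+c$, if we hold fixed the rescaled antifields $e^{2d}E^*$, $e^{2d}\xi^*$ etc. The antibracket preserves both properties.

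By a \emph{DFT} we mean a solution of (\ref{eq:master}) in which the integrand of each $S_m$ is $e^{-2d}$ times a polynomial in $\cH$ (or $E$), $\partial_Md$, the ghosts, the rescaled antifields and their derivatives, with all indices contracted by $\eta^{MN}$ and $P_\pm^{AB}$.\footnote{In the frame version we allow a formal series in $\lambda^*$. The action and the gauge transformations are still finite polynomials at each order.} It thus has an action like (\ref{eq:result}), which is invariant under $O(D,D)$ covariant gauge transformations that reduce to the usual ones at $\alpha'=0$. These close, possibly only on shell.

\subsection{Expansion around a background}
Let $\cB$ be the space of constant values of the fields. Around a point $(\mathring E,\mathring d)$ of $\cB$ we write
\begin{equation}
E=e^{h}\mathring E\,,\qquad d=\mathring d+\varphi\,,\qquad h_{AB}=-h_{BA}\,.
\end{equation}
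We flatten the indices of derivatives and ghosts with $\mathring E$ and use the antifields conjugate to these variables. Let $\Delta$ be the exterior derivative on $\cB$, taken with the original fields, ghosts and antifields held fixed, and define the one-forms
\begin{equation}
\theta=\Delta\mathring E\,\mathring E^{-1}\,,\qquad\theta_d=\Delta\mathring d\,.
\end{equation}
They are constant in spacetime and have dimension and ghost number zero. In the metric version only the blocks $h_{\o a\u b}$ and $\theta_{\o a\u b}$ are present, and nothing depends on the choice of $\mathring E$ for a given $\mathring\cH$.

We denote by $\cA$ the space of universal local functionals, modulo total derivatives, which are differential forms on $\cB$ and formal power series in $h$, $\varphi$, the ghosts and the antifields. We require them to be $\cG$-invariant and of weight one, the background being transformed together with the fields. Now $\cG$ and the dilaton shift act transitively on $\cB$, with the Lorentz group as stabilizer. An element of $\cA$ is therefore fixed by its value at the point $\mathring e^{(\pm)}=1$, $\mathring B=\mathring d=0$. There it is an arbitrary sum of Lorentz contractions of our variables, their derivatives and the $\theta$'s. We write $n$ for the number of fluctuations, ghosts and antifields in a term, and $p$ for the number of $\theta$'s.

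Since $\Delta S_0=0$ the operator
\begin{equation}
\cD=s+\Delta
\end{equation}
is nilpotent on $\cA$. Let $s_0$ be the part of $s$ which comes from the quadratic terms in $S_0$. It preserves $n$ and $p$, while the rest of $s$ raises $n$. The operator $\Delta$ raises $p$ by one and lowers $n$ by at most one, since $\Delta h=-\theta+\ldots$ and $\Delta\varphi=-\theta_d$. Hence
\begin{equation}
\cD=s_0+\text{terms which raise }n+2p\,.
\label{eq:filtration}
\end{equation}

At the chosen point of $\cB$ both $\partial_{\o a}$ and $\partial_{\u a}$ reduce to $\partial_a/\sqrt2$, so there is only one kind of derivative. The other indices still come in two kinds. We call a contraction \emph{mixed} if it joins an overlined to an underlined index, neither of which sits on a derivative. For example
\begin{equation}
\eta^{\o a\u b}h_{\o a\u b}\quad\text{is mixed, while}\quad h^{\o a\u b}\,\partial_{\o a}\varphi\,\partial_{\u b}\varphi\quad\text{is not.}
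\end{equation}
Integration by parts does not affect the mixed contractions in a term. We denote by $\cU\subset\cA$ the \emph{unmixed} functionals, which have no mixed contraction in any term.

The unmixed functionals are exactly those that can be written in a manifestly $O(D,D)$ invariant way, in terms of the fields and the background. Indeed, in such an expression all flat indices are contracted with $P_+$ or $P_-$, so it is unmixed. Conversely, given an unmixed term we give each derivative the kind of index it is contracted with, and express $h$ as $\log(E\mathring E^{-1})$, or through $\log(\mathring\cH^{-1}\cH)$. The result is manifestly invariant, hence $\cG$-invariant, so it agrees with the given element on all of $\cB$. A choice arises only when two derivatives are contracted with each other, and the two choices agree by the section condition. For the same reason, identities among unmixed expressions lift to identities in the doubled space which use only the section condition.

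It follows that $S_0\in\cU$ and that $\Delta$ preserves $\cU$. So does the antibracket, which joins indices of the same kind. Therefore $s_0$, $s$, $\Delta$ and $\cD$ all act on the quotient
\begin{equation}
\cQ=\cA/\cU\,,
\end{equation}
in which one keeps only the terms with at least one mixed contraction.

\subsection{Free theory and amplitudes}
From now on all indices are contracted with the Minkowski metric. After constant rescalings of the variables, the quadratic Lagrangian is \cite{HZ}
\begin{equation}
h^{\o a\u b}\Box h_{\o a\u b}-\tfrac12\varphi\Box\varphi
+\big(\partial^{\u b}h_{\o a\u b}+\tfrac12\partial_{\o a}\varphi\big)^2
+\big(\partial^{\o a}h_{\o a\u b}+\tfrac12\partial_{\u b}\varphi\big)^2\,,
\label{eq:free}
\end{equation}
and $s_0$ acts as
\begin{equation}
\begin{aligned}
s_0h_{\o a\u b}&=\partial_{\u b}\xi_{\o a}+\partial_{\o a}\xi_{\u b}\,,&
s_0h^*_{\o a\u b}&=\Box h_{\o a\u b}-\partial_{\u b}\partial^{\u c}h_{\o a\u c}-\partial_{\o a}\partial^{\o c}h_{\o c\u b}-\partial_{\o a}\partial_{\u b}\varphi\,,\\
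s_0\varphi&=-\partial^{\o a}\xi_{\o a}-\partial^{\u b}\xi_{\u b}\,,&
s_0\varphi^*&=\partial^{\o a}\partial^{\u b}h_{\o a\u b}+\Box\varphi\,,\\
s_0\xi_{\o a}&=\partial_{\o a}\chi\,,&
s_0\xi^*_{\o a}&=\partial^{\u b}h^*_{\o a\u b}+\partial_{\o a}\varphi^*\,,\\
s_0\xi_{\u b}&=-\partial_{\u b}\chi\,,&
s_0\xi^*_{\u b}&=\partial^{\o a}h^*_{\o a\u b}+\partial_{\u b}\varphi^*\,,\\
s_0\chi&=0\,,&
s_0\chi^*&=\partial^{\o a}\xi^*_{\o a}-\partial^{\u b}\xi^*_{\u b}\,.
\end{aligned}
\label{eq:s0}
\end{equation}
In the frame version there are also the diagonal blocks of $h$. After shifting $\lambda$ by a multiple of the curl of $\xi$, which is an unmixed canonical transformation, they decouple from (\ref{eq:s0}) and obey
\begin{equation}
s_0h_{\o{ab}}=\lambda_{\o{ab}}\,,\qquad s_0\lambda^*_{\o{ab}}=h^*_{\o{ab}}\,,
\label{eq:pairs}
\end{equation}
and likewise for underlined indices.

To compute tree amplitudes we set the diagonal blocks of $h$ to zero and fix the remaining gauge freedom by dropping the two squares in (\ref{eq:free}). The propagators are then proportional to $\eta_{\o{ac}}\eta_{\u{bd}}/k^2$ for $h$ and to $1/k^2$ for $\varphi$, so they are unmixed. The external states are
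\begin{equation}
h_{\o a\u b}=\o\epsilon_{a}\u\epsilon_{b}\,e^{ik\cdot x}\,,\qquad\varphi=0\,,\qquad k^2=k\cdot\o\epsilon=k\cdot\u\epsilon=0\,.
\label{eq:states}
\end{equation}
They include the dilaton, since $\o\epsilon\cdot\u\epsilon$ need not vanish. As usual the amplitudes are unchanged by local field redefinitions, such as (\ref{eq:canonical}) with $m\geq1$.\footnote{The linear part of such a redefinition contains derivatives. It can therefore change (\ref{eq:states}) only by a multiple of $k_ak_b\,\o\epsilon\cdot\u\epsilon$, which is pure gauge.} Corrections to the quadratic action can always be removed in this way. This follows from the case $n=2$ of the next section, and we assume it has been done whenever we use Feynman diagrams.

\subsection{Statement of the result}\label{sec:statement}
We will show that the following three properties of a universal action (\ref{eq:Scov}) are equivalent.
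\begin{itemize}
\item[(A)] The tree amplitudes are invariant under T-duality on a circle. That is, when no external momentum has a component along a direction $y$, they are unchanged by $\o\epsilon_{iy}\to-\o\epsilon_{iy}$ with the $\u\epsilon_i$ fixed.
\item[(B)] The tree amplitudes do not depend on the products $\o\epsilon_i\cdot\u\epsilon_j$, including those with $i=j$.
\item[(C)] To all orders in $\alpha'$, a local field redefinition turns the action into a DFT in the frame version.
\end{itemize}
We will also show three refinements. If there is no correction of order $\alpha'$, then (C) holds in the metric version. The redefinition in (C) is background independent and polynomial at each order, apart from a shift of $B$ by a Wess-Zumino two-form at order $\alpha'$ in the frame version. Finally, two DFTs with the same $S_1$ and the same tree amplitudes are related by a background independent and manifestly $O(D,D)$ covariant redefinition.

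Most of the implications are easy. Clearly (B) implies (A). For the converse, expand an amplitude in the components $\o\epsilon_{iy}$ and $\u\epsilon_{jy}$. The term of first order in each is $\sum_{ij}\o\epsilon_{iy}\u\epsilon_{jy}$ times the derivative of the amplitude with respect to $\o\epsilon_i\cdot\u\epsilon_j$, evaluated on the remaining components. It is odd under the reflection, so (A) forces all these derivatives to vanish. Also (C) implies (B), since the vertices and propagators of a DFT are unmixed. What remains is to show that (B) implies (C).

The string amplitudes on the sphere satisfy (B), because left- and right-moving worldsheet fields have no contractions with each other \cite{KLT}. The only other input from string theory is the standard one that these amplitudes, as functions of the scalar products, are reproduced by a universal action (\ref{eq:Scov}), see e.g.\ \cite{MT}.\footnote{The amplitudes are the same functions for any $D$, since the central charge can be made up by an internal CFT which does not appear in the vertex operators. For the bosonic string the tachyon poles are expanded in $\alpha'$, and for the heterotic string the gauge fields are set to zero.} The type II action has no correction of order $\alpha'$, so the claims made in the introduction follow.

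\section{Vertices at leading order in fields}\label{sec:leading}
Let $X$ be an element of $\cU$ or of $\cQ$, of order $m\geq1$, with definite $n$ and $p$ and with ghost number $-p$. For $p=0$ we define its \emph{on-shell value} by inserting $n$ waves (\ref{eq:states}) with total momentum zero, setting all other variables to zero and taking the multilinear part. In the case of $\cQ$ we keep only the terms containing some $\o\epsilon_i\cdot\u\epsilon_j$. We will show that
\begin{equation}
s_0X=0\qquad\Longrightarrow\qquad X=s_0Z\,,
\label{eq:exact}
\end{equation}
with $Z$ in the same space, with only two possible exceptions:
\begin{itemize}
\item[(a)] $p=0$, $n\geq3$ and the on-shell value of $X$ is non-zero;
\item[(b)] $m=1$, $n=1$, $p=3$ and $X=c(\theta)\int\chi^*$ for some three-form $c$.
\end{itemize}

Terms with $n=0$ have dimension zero and do not occur. For $n=1$ any term with a derivative is a total derivative. By (\ref{eq:table}) the only variable of dimension at least four is $\chi^*$, and this gives (b). We may therefore take $n\geq2$. We may also ignore the variables in (\ref{eq:pairs}). The operator which counts them is the anticommutator of $s_0$ with the derivation that reverses the maps (\ref{eq:pairs}), and this derivation preserves $\cU$. So the part of a closed $X$ which contains them is exact.

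We label the $n$ factors, or legs, by $i=1,\ldots,n$ and write $k_i$ for a derivative acting on leg $i$. Working modulo total derivatives means that $\sum_ik_i=0$. The functional $X$ becomes an expression which is linear in each leg and graded symmetric. It is enough to find a $Z$ without this symmetry, since we can symmetrize afterwards. The coefficients lie in the ring $\mathcal P$ of polynomials in $D$ and in the $k_i\cdot k_j$ with $i\leq j\leq n-1$, which are independent variables.

For each leg $i$ choose a basis for the linear combinations of the momenta which includes $k_i$, and expand in this basis any momentum contracted with an index of that leg. We call an index of leg $i$ \emph{longitudinal} if it is contracted with $k_i$. Otherwise we call it \emph{transverse}. A transverse index is contracted with another basis momentum, with a $\theta$, or with another transverse index. Let $t$ be the total number of transverse indices in a term.

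Inspection of (\ref{eq:s0}) shows that $s_0$ never raises $t$. Each index it creates is longitudinal, and each transverse index either stays as it is or is moved onto a momentum. Let $\sigma$ be the part of $s_0$ which preserves $t$. It changes neither the contractions of the transverse indices nor those of the $\theta$'s. Whether a term is mixed depends only on these contractions. Thus we can study $\sigma$ separately for each pattern of such contractions, keeping the unmixed patterns for $\cU$ and the mixed ones for $\cQ$.

For a fixed pattern $\sigma$ acts on each leg separately. Writing a subscript $k$ for a longitudinal index, with $\o\xi_k=k^{\o a}\xi_{\o a}$ and $\u\xi_k=k^{\u b}\xi_{\u b}$, we read off its action on a leg with $t_i$ transverse indices:
\begin{equation}
\begin{aligned}
t_i=2:\quad&h^*_{\o a\u b}\to k^2h_{\o a\u b}\,,\\
t_i=1:\quad&\xi^*_{\o a}\to h^*_{\o ak}\,,\qquad h_{\o ak}\to k^2\xi_{\o a}\,,\\
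t_i=0:\quad&\chi^*\to\o\xi{}^*_k-\u\xi^*_k\,,\qquad\o\xi{}^*_k\to h^*_{kk}+k^2\varphi^*\,,\qquad\varphi^*\to h_{kk}+k^2\varphi\,,\\
&\varphi\to-\o\xi_k-\u\xi_k\,,\qquad\o\xi_k\to k^2\chi\,.
\end{aligned}
\label{eq:legs}
\end{equation}
The case of one underlined transverse index is analogous to the second line. In each case the left and right hand sides, with the factor $k^2$ omitted in the last map, form a basis over $\mathcal P$ for the variables on that leg. All the maps except the last one pair up basis elements, which then drop out of the cohomology. What is left on each leg is a single map
\begin{equation}
\sigma u_i=k_i^2\,v_i\,,\qquad\text{with $v_i$ of ghost number }2-t_i\,.
\end{equation}
The product over the legs is the Koszul complex of the elements $k_1^2,\ldots,k_n^2$ of $\mathcal P$.

For $n\geq3$ the $k_i^2$ are linearly independent, since only $k_n^2$ contains $k_1\cdot k_2$. They can then be taken to be among the generators of $\mathcal P$. The cohomology consists of the multiples of $v_1\cdots v_n$, with coefficients taken modulo the $k_i^2$. These have ghost number
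\begin{equation}
\sum_i(2-t_i)=2n-t\geq0\,.
\end{equation}
Since $X$ has ghost number $-p$, only $p=0$ and $t=2n$ can contribute. All legs are then $h$'s with two transverse indices, and the cohomology class is precisely the on-shell value of $X$.

For $n=2$ we have $k_1^2=k_2^2=k^2$. The cohomology is spanned by $v_1v_2$, of ghost number $4-t$, and by $u_1v_2\pm v_1u_2$ (with the sign that makes it closed), of ghost number $3-t$. Both are taken modulo $k^2$. There is now only one momentum, so transverse indices must be contracted with each other or with a $\theta$. Ghost number $-p$ leaves three cases.
\begin{itemize}
\item $p=0$, $t=4$. The term is of the form $hh$ without derivatives, so it has dimension zero and does not occur.
\item $p=0$, $t=3$. Three indices cannot be contracted in pairs.
\item $p=1$, $t=4$. The class is $h_1^*h_2-h_1h_2^*$, multiplied by $2m$ momenta which must all be contracted with the single $\theta$. This requires $m=1$ and a factor $\theta^{\o a\u b}k_{\o a}k_{\u b}$, and the four transverse indices are contracted among themselves. This factor and each of the three possible contractions are symmetric under exchange of the legs. The class is therefore antisymmetric and cannot appear in $X$.
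\end{itemize}

We can now prove (\ref{eq:exact}). The terms in $X$ with the largest $t$ are $\sigma$-closed. Unless we are in case (a), we have just seen that they equal $\sigma Z'$ for some $Z'$. Then $X-s_0Z'$ is closed and has a smaller largest $t$. After finitely many steps nothing is left.

\section{Dependence on the background}\label{sec:background}
Next we need the cohomology of $\Delta$. We will show that, in each of $\cA$, $\cU$ and $\cQ$,
\begin{itemize}
\item[(c)] a $\Delta$-closed element with $p>0$ is $\Delta$-exact;
\item[(d)] a $\Delta$-closed element with $p=0$ has an integrand which does not involve the background. In the case of $\cU$ this integrand has the form required in a DFT.
\end{itemize}
For integrands this would be the Poincar\'e lemma. For functionals, $\Delta X=0$ says only that the integrand changes by a total derivative, and one could worry about terms of Wess-Zumino type. The dilaton rules these out.

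Let $X$ be a $\Delta$-closed element of $\cA$ or $\cU$. Any functional of weight one can be written as $\int e^{-2d}f$, where $f$ is expressed through the rescaled antifields and depends on $\mathring d$ only through the undifferentiated $\varphi$. On $f$ we have $\partial/\partial\mathring d=-\partial/\partial\varphi$, and this operator is onto, since we can integrate the power series in $\varphi$. By subtracting a $\Delta$-exact term we can therefore remove the part of $X$ which contains $\theta_d$. The condition $\Delta X=0$ then implies that $X$ does not depend on $\mathring d$. The weight condition now involves a shift of $d$ alone, and its infinitesimal form is
\begin{equation}
X=\int I(X)\,,\qquad I(X)=-\frac12\frac{\delta X}{\delta d}\,,
\label{eq:I}
\end{equation}
where the derivative is taken at fixed rescaled antifields. This singles out an integrand for $X$. It is unmixed if $X$ is, and it obeys $\Delta I(X)=I(\Delta X)=0$ identically, with no total derivative.

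Now fix a point $x$ and the values of all fields and their derivatives there. Then $I(X)$ is a closed differential form in $\mathring E$, defined near $E(x)$. The map
\begin{equation}
\rho(\tau,\mathring E)=e^{-\tau h(x)}E(x)\,,\qquad0\leq\tau\leq1\,,
\end{equation}
interpolates between $E(x)$ and $\mathring E$. In the metric version we use the corresponding curve of generalized metrics. The usual homotopy formula reads
\begin{equation}
\Delta K+K\Delta=1-\pi\,,\qquad Kf=\int_0^1d\tau\,\iota_{\partial_\tau}\rho^*f\,,
\label{eq:homotopy}
\end{equation}
where $\pi$ sets $\mathring E=E(x)$ and $\theta=0$. The map $\rho$ is given by a matrix power series and is covariant under $O(D,D)$ and under constant double Lorentz transformations. Hence $K$ and $\pi$ preserve universality, $\cG$-invariance and manifest $O(D,D)$ invariance. They do not lower $n+p$, so they are defined on formal series. Applying (\ref{eq:homotopy}) to $I(X)$ we get
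\begin{equation}
X=\Delta\int KI(X)\quad\text{for }p>0\,,\qquad X=\int\pi I(X)\quad\text{for }p=0\,.
\end{equation}
The first equation is (c). In the second the background has disappeared. The integrand $\pi I(X)$ contains $h$ and $\varphi$ only through their derivatives, and for $h(x)=0$ the derivatives of $h$ at $x$ are polynomials in $\cH$ (or $E$) and its derivatives. By (\ref{eq:table}) there are finitely many terms for a given order, ghost number and number of antifields. If $X$ is unmixed all contractions are $O(D,D)$ invariant. This proves (d).

Finally, let $X\in\cA$ represent a closed element of $\cQ$, so that $\Delta X\in\cU$. By (c) for $\cU$ we have $\Delta X=\Delta U$ with $U\in\cU$. Applying (c) or (d) to $X-U$ gives the result for $\cQ$.

\section{\boldmath Order \texorpdfstring{$\alpha'^2$}{alpha'**2} and higher}\label{sec:higher}
Let $m\geq2$ and let $S\in\cA$ be a background independent solution of (\ref{eq:master}) whose amplitudes satisfy (B). Suppose that $S_0,\ldots,S_{m-1}$ are unmixed. We will show that there is a background independent $Y\in\cA$ such that
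\begin{equation}
S_m+sY\in\cU\,.
\label{eq:step}
\end{equation}
The transformation (\ref{eq:canonical}) then gives an action which satisfies the same assumptions with $m$ replaced by $m+1$. By induction all orders can be made unmixed, and by (d) the result is a DFT. This proves (C), in either version, whenever $S_1$ is unmixed. In particular it gives the metric version for $S_1=0$.

\subsection{Removing the mixed terms}\label{sec:remove}
At order $m$ the master equation says that
\begin{equation}
sS_m=-\frac12\sum_{j=1}^{m-1}(S_j,S_{m-j})\in\cU\,.
\end{equation}
Since also $\Delta S_m=0$, we have $\cD S_m=0$ in $\cQ$. We first construct a background dependent $\tilde Y=\sum_p\tilde Y_p$, where $\tilde Y_p$ has form degree $p$ and ghost number $-1-p$, such that
\begin{equation}
S_m+\cD\tilde Y=0\quad\text{in }\cQ\,.
\label{eq:Dexact}
\end{equation}
Suppose that $\tilde Y$ has been chosen so that all terms in $X=S_m+\cD\tilde Y\in\cQ$ have $n+2p\geq N$. Since $\cD X=0$, it follows from (\ref{eq:filtration}) that each component of $X$ with $n+2p=N$ is $s_0$-closed. If these components are equal to $s_0Z$, replacing $\tilde Y$ by $\tilde Y-Z$ raises $N$, and repeating this defines $\tilde Y$ as a formal series. Exception (b) of section \ref{sec:leading} does not occur for $m\geq2$. It therefore remains to show that the component with $p=0$ and $n=N\geq3$ has vanishing on-shell value.

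This is where (B) is used. Let $S'$ be the action obtained from $S$ by the transformation (\ref{eq:canonical}) generated by $\tilde Y_0$, around our chosen flat background. It has the same amplitudes as $S$ and is unmixed below order $m$. Its term of order $m$ is $S_m+s\tilde Y_0$, which is the $p=0$ part of $X$. So its vertices of order $m$ with fewer than $N$ legs are unmixed too.

In particular the corrections to the quadratic part of $S'$ are unmixed through order $m$. The lowest of them is $s_0$-closed by the master equation, and so by (\ref{eq:exact}) it can be removed by an unmixed linear canonical transformation. We remove them one after the other. Through order $m$ this changes $S'$ only by brackets of unmixed functionals, so the mixed terms are not affected.

Now consider the $N$-point amplitude of $S'$ at order $\alpha'^m$. One contribution is the $N$-point vertex of order $m$. Every other diagram is made of vertices of order at most $m$ with fewer than $N$ legs. These vertices are unmixed and so are the propagators, so such a diagram contains no $\o\epsilon_i\cdot\u\epsilon_j$. The terms in the amplitude which do contain these products are therefore given by the on-shell value of the component of $X$ in question. They vanish by (B), which establishes (\ref{eq:Dexact}).

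\subsection{Restoring background independence}\label{sec:descent}
For each variable in (\ref{eq:table}) the sum of the dimension and the ghost number is non-negative. At order $m$ the ghost number is thus at least $-(2m+2)$, and $\tilde Y$ has a largest form degree $q$.

Since $S_m$ has $p=0$, the part of (\ref{eq:Dexact}) of form degree $q+1$ says that $\Delta\tilde Y_q=0$ in $\cQ$. If $q>0$ then (c) gives $\tilde Y_q=\Delta Z$, and $\tilde Y-\cD Z$ is a solution of (\ref{eq:Dexact}) with smaller $q$. After finitely many steps we reach $q=0$, where
\begin{equation}
\Delta\tilde Y_0=0\,,\qquad S_m+s\tilde Y_0=0\quad\text{in }\cQ\,.
\end{equation}
By (d), $\tilde Y_0$ is represented by a background independent $Y\in\cA$. This proves (\ref{eq:step}). The field redefinition generated by $Y$ is polynomial and $\cG$-covariant, but it need not be covariant under diffeomorphisms.

\subsection{Uniqueness}
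Let $S$ and $\hat S$ be two DFTs with the same amplitudes which agree below order $m\geq2$. By the master equation $S_m-\hat S_m$ is a $\cD$-closed element of $\cU$. We repeat the argument above with $\cU$ in place of $\cQ$ and $X=S_m-\hat S_m+\cD\tilde Y$. At the stage where the $p=0$ part of $X$ starts with $N$ legs, $S'$ and $\hat S$ have the same vertices below order $m$, and at order $m$ they have the same vertices with fewer than $N$ legs. The on-shell value of $X$ is then the difference of their $N$-point amplitudes at order $\alpha'^m$, which is zero. We obtain a background independent $Y\in\cU$ with $S_m+sY=\hat S_m$. By induction, two DFTs with the same $S_1$ and the same amplitudes are related by a manifestly $O(D,D)$ covariant redefinition.

\section{\boldmath Order \texorpdfstring{$\alpha'$}{alpha'}}\label{sec:first}
It remains to show that $S_1$ can be made unmixed in the frame version. The new feature is exception (b). The functional $\int\chi^*$ is $s$-closed, because $S_0$ contains only derivatives of $\chi$, so that
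\begin{equation}
\cD\Big(c\int\chi^*\Big)=\Delta c\int\chi^*
\end{equation}
for any invariant form $c$ on $\cB$. We can therefore carry out the argument of section \ref{sec:remove} for $m=1$ modulo functionals of this kind. They have $p=3$ and so play no role in the amplitudes. The result is that
\begin{equation}
S_1+\cD\tilde Y=c\int\chi^*\quad\text{in }\cQ\,,
\label{eq:c}
\end{equation}
for some invariant three-form $c$. Acting with $\cD$ shows that the four-form $\Delta c$ is unmixed.

This is now a problem in Lie algebra cohomology. On the forms built from $\theta$ and $\theta_d$ the operator $\Delta$ has no explicit $D$-dependence, so we may take $D$ large. We use the classical result \cite{GHV} that in degrees up to four the cohomology of $\mathfrak{so}(r,r')$, for large $r+r'$, is generated by the trace of the cube of the Maurer-Cartan form. For $\mathfrak{gl}(D)$ it is generated by this class and by the trace of the Maurer-Cartan form itself. Restricting to cochains invariant under a reductive subgroup just selects the invariant classes, and all the classes below are invariant.

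In the frame version the unmixed forms are the double Lorentz invariant cochains of $\mathfrak{so}(D,D)\oplus\mathbb R$. Their cohomology in degree four is spanned by $\theta_d\tr\theta^3$. This form does not become exact when we allow all invariant forms on $\cB$. To see this, restrict it to the backgrounds obtained by Lorentz rotating $\mathring e^{(+)}$ and shifting $\mathring d$. There it gives the non-trivial class of degree four of $\mathfrak{so}(1,D-1)\oplus\mathbb R$. Since $\Delta c$ is closed, unmixed and exact, its class among the unmixed forms must vanish. Hence $\Delta c=\Delta u$ with $u$ unmixed.

We are left with the closed form $c-u$. The constant $GL(D)$ transformations, the shifts of $B$, the Lorentz rotations of $e^{(-)}$ and the shift of the dilaton together act simply transitively on $\cB$. The invariant forms are thus the Lorentz invariant cochains of
\begin{equation}
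\big(\mathfrak{gl}(D)\ltimes\Lambda^2\mathbb R^D\big)\oplus\mathfrak{so}(1,D-1)\oplus\mathbb R\,.
\end{equation}
The identity element of $\mathfrak{gl}(D)$ acts trivially on the cohomology, while on cochains it counts the factors of $\Delta\mathring B$. These factors can therefore be dropped, and the cohomology in degree three is two-dimensional. It is spanned by $w(\mathring e^{(+)})$ and $w(\mathring e^{(-)})$, where
\begin{equation}
w(e)=\tr\big(\rd e\,e^{-1}\big)^3
\end{equation}
and $\rd$ stands for $\Delta$ when acting on the background. These two are independent, as one sees by rotating one vielbein at a time. We conclude that
\begin{equation}
c=u+\Delta c'+\mu_+w(\mathring e^{(+)})+\mu_-w(\mathring e^{(-)})
\end{equation}
for some constants $\mu_\pm$. In (\ref{eq:c}) the first term is zero in $\cQ$ and the second can be absorbed in $\tilde Y$.

The last two terms are removed by going back to (\ref{eq:Scov}) and replacing
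\begin{equation}
H\to H+\alpha'\big(\nu_+w(e^{(+)})+\nu_-w(e^{(-)})\big)\,.
\label{eq:shift}
\end{equation}
The added three-form is closed. So this is a shift of $B$ by a locally defined Wess-Zumino two-form, and it leaves the amplitudes unchanged. In appendix \ref{app} we show that the new BV action is again a background independent element of $\cA$. We also show that, up to a $\cD$-exact term, $S_1$ changes by a fixed non-zero multiple of
\begin{equation}
\big(\nu_+w(\mathring e^{(+)})+\nu_-w(\mathring e^{(-)})\big)\int\chi^*\,.
\label{eq:change}
\end{equation}
We choose $\nu_\pm$ so as to cancel $\mu_\pm$. Then (\ref{eq:Dexact}) holds for $m=1$, and the argument of section \ref{sec:descent} gives (\ref{eq:step}). Together with section \ref{sec:higher} this completes the proof that (B) implies (C).

It is instructive to see why the argument stops in the metric version. There $\theta$ is a $D\times D$ matrix $\theta_{\o a\u b}$. There is no unmixed three-form, but there is one unmixed four-form, $\tr(\theta\theta^T\theta\theta^T)$. If $\Delta c$ is a non-zero multiple of it, no $u$ exists. This agrees with the absence of a generalized metric formulation for the bosonic and heterotic strings \cite{Hohm16}. The same four-form underlies the Green-Schwarz mechanism for $O(d,d)$ found in \cite{EHS}. It always multiplies $\int\chi^*$, which has dimension four, and so the problem cannot recur at higher orders.

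\section{Conclusions}
We have shown that a universal covariant action for the metric, $B$-field and dilaton has a background independent DFT formulation, to all orders in $\alpha'$, exactly when its tree amplitudes respect T-duality on a circle. This applies to the tree-level bosonic, heterotic and type II strings, including all their transcendental corrections. For type II the theory can be written in terms of the generalized metric. The construction of \cite{HMP} is thus the first step of an expansion which is never obstructed.

There is no conflict with the calculation in \cite{HW}, where the Lagrangian is taken to be a function of the generalized fluxes. That form follows from invariance under uncorrected generalized diffeomorphisms. As noted in \cite{HMP}, it is the relevant assumption, and our redefinitions do not preserve it. On the other hand, the torus reduction of a DFT is invariant under the uncorrected $O(d,d)$ transformations. Our result therefore provides one $D$-dimensional scheme in which the Buscher rules receive no corrections at any order. This contradicts the conclusion of \cite{HKW}, as does the explicit result of \cite{HMP}. We have not identified the step in \cite{HKW} which is responsible for the disagreement.

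The proof gives a recursive procedure, but not a closed formula for the action. It also guarantees closure of the gauge algebra only on shell, whereas at order $\zeta(3)\alpha'^3$ off-shell closure was achieved in \cite{HMP}. It would be interesting to know whether that can always be arranged. We have not included the heterotic gauge fields or the Ramond-Ramond sector. The latter involves spinor indices, so the argument in general $D$ would have to be modified. Finally, the $\alpha'$-corrections to non-abelian and Poisson-Lie T-duality have been obtained from the flux formulation. Since our Lagrangian need not be a function of the fluxes, the fate of these dualities at order $\alpha'^3$ remains open.

\appendix
\section{\boldmath The Wess-Zumino shift of the \texorpdfstring{$B$}{B}-field}\label{app}
Here we describe the BV action corresponding to (\ref{eq:shift}) and derive (\ref{eq:change}). Let $\tilde\xi$ be the one-form part of $\xi^M$ and let $\chi'$ be $\chi$ shifted by a suitable multiple of $\xi^m\tilde\xi_m$. This shift does not change $\chi^*$. With appropriate signs and normalizations, the BRST transformations of $B$ and its ghosts are collected in the standard way as
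\begin{equation}
\tilde s\,\mathbb B=H\,,\qquad\mathbb B=B+\tilde\xi+\chi'\,,\qquad\tilde s=\rd+s-\mathcal L_\xi\,,\qquad\tilde s^2=0\,.
\label{eq:russian}
\end{equation}
Here $s$ denotes the BRST transformation, and $\mathcal L_\xi$ is the Lie derivative on differential forms, with the components of the vielbeins and of the connection treated as zero- and one-forms. Put $W=\nu_+w(e^{(+)})+\nu_-w(e^{(-)})$. When the Chern-Simons term and $W$ are included in $H$, (\ref{eq:russian}) is replaced by
\begin{equation}
\tilde s\,\mathbb B+\alpha'\big(\kappa\tilde\Omega+\tilde W\big)=H\,.
\label{eq:russian2}
\end{equation}
A tilde on these forms means that $\rd$ is replaced by $\tilde s$ and that the connection is extended by its ghost $\partial_m\xi^n$. The component of ghost number zero defines $H$, and the others define the transformations of $B$, $\tilde\xi$ and $\chi'$. These are nilpotent and make $H$ covariant, since $\tilde s\tilde\Omega$ is proportional to $\tr R\wedge R$ \cite{BZ} and $\tilde s\tilde W=0$. The added terms are universal and involve only the vielbeins, $\xi^m$ and $\lambda$. They are invariant under $\cG$, and so the BV action is a background independent element of $\cA$.

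Let $\mathring W$ be $W$ evaluated on the background, with $\rd$ replaced by $\Delta$. We integrate $W$ along the curves $\exp(-\tau\log(e\mathring e^{-1}))\,e$, for $e=e^{(\pm)}$, as in (\ref{eq:homotopy}). This gives an invariant two-form $b$ on the space of pairs $(e,\mathring e)$ whose exterior derivative is $W-\mathring W$. Replacing the differential of $e$ by $\tilde se$ and that of $\mathring e$ by $\Delta\mathring e$, we obtain $\tilde b$ with
\begin{equation}
(\tilde s+\Delta)\,\tilde b=\tilde W-\mathring W\,.
\label{eq:b}
\end{equation}
Now let $Y_b\in\cA$ be the generator of the shift $\mathbb B\to\mathbb B+\alpha'\tilde b$. It is the integral of the antifields of $B$, $\tilde\xi$ and $\chi'$ contracted with the components of $\tilde b$ of spacetime form degree two, one and zero.

The functional $sY_b$ is the change of $S_0$ under this shift. It replaces $H$ by $H+\alpha'W$ in the classical action and adds $\alpha'\tilde s\tilde b$ to the left hand side of (\ref{eq:russian}). The functional $\Delta Y_b$ adds $\alpha'\Delta\tilde b$ in the same place. By (\ref{eq:b}), $\cD Y_b$ is therefore the change of $S_1$ produced by $W$ in (\ref{eq:russian2}), together with one extra term coming from $\mathring W$. Since $\mathring W$ is a spacetime scalar, it enters only the transformation of $\chi'$. The extra term is thus a non-zero multiple of $\mathring W\int\chi^*$, which gives (\ref{eq:change}).

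\begin{thebibliography}{99}\small
\bibitem{MV} K.~A.~Meissner and G.~Veneziano, Phys.\ Lett.\ B267 (1991) 33.
\bibitem{Sen} A.~Sen, Phys.\ Lett.\ B271 (1991) 295.
\bibitem{Siegel} W.~Siegel, ``Superspace duality in low-energy superstrings'', hep-th/9305073.
\bibitem{HZ} C.~Hull and B.~Zwiebach, ``Double field theory'', arXiv:0904.4664.
\bibitem{HHZ} O.~Hohm, C.~Hull and B.~Zwiebach, ``Generalized metric formulation of double field theory'', arXiv:1006.4823.
\bibitem{MN} D.~Marqu\'es and C.~A.~N\'u\~nez, ``T-duality and $\alpha'$-corrections'', arXiv:1507.00652.
\bibitem{Hohm16} O.~Hohm, ``On background independence and duality invariance in string theory'', arXiv:1612.03966; see also arXiv:1612.06453.
\bibitem{BLM} W.~H.~Baron, E.~Lescano and D.~Marqu\'es, ``The generalized Bergshoeff-de Roo identification'', arXiv:1810.01427.
\bibitem{BM} W.~Baron and D.~Marqu\'es, ``The generalized Bergshoeff-de Roo identification II'', arXiv:2009.07291.
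\bibitem{GHS} A.~Gitsis, F.~Hassler and L.~Scala, ``$\alpha'$-Bootstrap'', arXiv:2607.05487.
\bibitem{HWZ} S.~Hronek, L.~Wulff and S.~Zacar\'ias, ``The $\alpha'^2$ correction from double field theory'', arXiv:2206.10640.
\bibitem{HS} F.~Hassler and L.~Scala, ``$\alpha'$-Bootstrap II: The bosonic and heterotic string at eight derivatives'', arXiv:2612.45383.
\bibitem{HW} S.~Hronek and L.~Wulff, ``$O(D,D)$ and the string $\alpha'$ expansion: An obstruction'', arXiv:2012.13410.
\bibitem{HKW} S.~W.~Hsia, A.~R.~Kamal and L.~Wulff, ``No manifest T-duality at order $\alpha'^3$'', arXiv:2411.15302.
\bibitem{HMP} O.~Hohm, D.~Marqu\'es and A.~Pereyra-Grau, ``Transcendental double field theory: $\alpha'^3\zeta(3)$'', arXiv:2612.33789.
\bibitem{HZ14} O.~Hohm and B.~Zwiebach, ``Double field theory at order $\alpha'$'', arXiv:1407.3803.
\bibitem{Hohm11} O.~Hohm, ``On factorizations in perturbative quantum gravity'', arXiv:1103.0032.
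\bibitem{CR} C.~Cheung and G.~N.~Remmen, ``Twofold symmetries of the pure gravity action'', arXiv:1612.03927.
\bibitem{Wulff} L.~Wulff, ``Completing $R^4$ using $O(d,d)$'', arXiv:2111.00018.
\bibitem{Garousi} M.~R.~Garousi, ``Effective action of type II superstring theories at order $\alpha'^3$: NS-NS couplings'', arXiv:2011.02753.
\bibitem{BH} G.~Barnich and M.~Henneaux, ``Consistent couplings between fields with a gauge freedom and deformations of the master equation'', hep-th/9304057.
\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, ``Local BRST cohomology in gauge theories'', hep-th/0002245.
\bibitem{CWZ} S.~Coleman, J.~Wess and B.~Zumino, Phys.\ Rev.\ 177 (1969) 2239.
\bibitem{SZ} A.~Sen and B.~Zwiebach, ``A proof of local background independence of classical closed string field theory'', hep-th/9307088.
\bibitem{RW} D.~Roytenberg and A.~Weinstein, ``Courant algebroids and strongly homotopy Lie algebras'', math/9802118.
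\bibitem{HZ17} O.~Hohm and B.~Zwiebach, ``$L_\infty$ algebras and field theory'', arXiv:1701.08824.
\bibitem{KLT} H.~Kawai, D.~C.~Lewellen and S.-H.~H.~Tye, Nucl.\ Phys.\ B269 (1986) 1.
\bibitem{MT} R.~R.~Metsaev and A.~A.~Tseytlin, Nucl.\ Phys.\ B293 (1987) 385.
\bibitem{GHV} W.~Greub, S.~Halperin and R.~Vanstone, \emph{Connections, Curvature, and Cohomology}, Vol.~III, Academic Press (1976).
\bibitem{EHS} C.~Eloy, O.~Hohm and H.~Samtleben, ``Green-Schwarz mechanism for string dualities'', arXiv:1912.01700.
\bibitem{BZ} W.~A.~Bardeen and B.~Zumino, Nucl.\ Phys.\ B244 (1984) 421.
\end{thebibliography}

\end{document}
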